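\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\ir}{\int_{\R^d}}
\newcommand{\is}{\int_{S^{d-1}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of upper Maxwellian bounds]
{A short proof of upper Maxwellian bounds for the spatially
homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Gamba,
Panferov and Villani that a solution of the spatially homogeneous
Boltzmann equation with cutoff hard potentials stays below a fixed
Maxwellian if it starts below one. The proof rests on one pointwise
estimate of the gain term with a polynomial weight, which survives
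multiplication by a sufficiently flat Maxwellian. It uses no
propagation of higher moments, no $L^2$ or $L^\infty$ theory and no
Carleman representation.
\end{abstract}

\maketitle

\section{Introduction and main result}

A dilute gas whose state does not depend on position is described by
a density $f(v,t)\ge0$ of particles with velocity $v\in\R^d$,
$d\ge2$, at time $t\ge0$. The density evolves by the Boltzmann
equation
\begin{equation}\label{eq:boltz}
\partial_t f=Q(f),\qquad f|_{t=0}=f_0,
\end{equation}
where the quadratic operator $Q$, defined below, accounts for binary
collisions. Our purpose is to give a short proof of the following
theorem of Gamba, Panferov and Villani \cite[Theorem~1]{GPV}.

\begin{theorem}\label{thm:main}
Let the collision kernel satisfy \eqref{eq:kernel}, and let $f$ be a
solution of \eqref{eq:boltz} that conserves mass and energy. Suppose
that $0\le f_0(v)\le e^{-a_0|v|^2+c_0}$ for a.\,a.\ $v$, where
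$a_0>0$ and $c_0\in\R$. Then there exist $a>0$ and $c\in\R$ such
that, for every $t\ge0$,
\[
f(v,t)\le e^{-a|v|^2+c}\qquad\text{for a.\,a.\ }v\in\R^d .
\]
\end{theorem}

Since the equilibria of \eqref{eq:boltz} are Maxwellians, no faster
type of decay can hold uniformly in time. The theorem is the
counterpart of the Maxwellian lower bound of Pulvirenti and Wennberg
\cite{PW}, and it goes beyond the polynomial upper bounds of Carleman
\cite{Ca} and Arkeryd \cite{Ar}.

Let us now specify the setting. The collision operator is
\[
Q(f)(v)=\ir\is (f'f'_*-ff_*)\,B(v-v_*,\sigma)\,d\sigma\,dv_*,
\]
where $f_*$, $f'$, $f'_*$ are the values of $f$ at $v_*$, $v'$,
$v'_*$, and
\[
v'=\frac{v+v_*}2+\frac{|u|}2\,\sigma,\qquad
v'_*=\frac{v+v_*}2-\frac{|u|}2\,\sigma,\qquad u=v-v_* .
\]
With $\vt\in[0,\pi]$ the angle between $u$ and $\sigma$, we assume
\begin{equation}\label{eq:kernel}
B(u,\sigma)=|u|^\beta h(\cos\vt),\quad 0\le\beta\le1,\quad h\ge0,
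\quad \is h(\cos\vt)\,d\sigma=1 .
\end{equation}
This includes all the kernels of \cite{GPV}, where in addition
$\beta>0$ and $h$ satisfies a monotonicity condition and a pointwise
bound. We split $Q$ into its gain and loss terms,
\[
Q(f)=Q^+(f)-\nu_f\,f,\qquad \nu_f(v)=\ir f(z)\,|v-z|^\beta\,dz .
\]
As in \cite{GPV}, a solution is a nonnegative function
$f\in C([0,\infty);L^1(\R^d))$ with bounded mass and energy which,
for a.\,a.\ $v$, is absolutely continuous in $t$ and satisfies
\eqref{eq:boltz}. Conservation of mass and energy means that
$\int f\,dv$ and $\int f|v|^2dv$ do not depend on $t$. For existence
and uniqueness, which we shall not use, see \cite{MW}.

The earlier proofs known to us begin with a uniform bound on the
Gaussian moment $\int fe^{a|v|^2}dv$. In \cite{GPV} this bound is
obtained by Bobylev's method \cite{Bo}, from Povzner inequalities for
the moments of all orders. It is then combined with the $L^\infty$
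bounds of \cite{Ca,Ar}, an estimate based on Carleman's
representation of $Q^+$, and a linear comparison principle. The case
$\beta=0$ is due to Bobylev and Gamba \cite{BG}. The simplest proof
we know of is that of Alonso, Gamba and Taskovi\'c
\cite[Section~3]{AGT}, which covers all integrable $h$; see also
\cite{AG}. It takes the Gaussian moment from \cite{ACGM}, propagates
a weighted $L^2$ norm using the gain of integrability of $Q^+$, and
passes from $L^2$ to $L^\infty$ by Young's inequality for $Q^+$.

We replace these successive propagation theorems by a single
inequality in which time does not appear. Put
$\br v=(1+|v|^2)^{1/2}$ and
\[
w_p(v)=\min\{1,|v|^{-p}\},\qquad
N(g)=\ir g\,\big(\br v^2+\log^+g\big)\,dv .
\]
The functional $N$ involves only mass, energy and entropy.

\begin{theorem}\label{thm:barrier}
Given $m,A>0$, there exist $p>d+2$ and $K_0>0$ with the following
property. For each $K\ge K_0$ there is $a_K>0$ such that, if
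$0<a\le a_K$ and
\[
W(v)=K\,w_p(v)\,e^{-a|v|^2},
\]
then every $g$ with $0\le g\le W$, $\int g\,dv\ge m$ and $N(g)\le A$
satisfies
\[
Q^+(g)\le\nu_g\,W\qquad\text{on }\R^d .
\]
\end{theorem}

The point is that $a$ is chosen last. When $a$ is small, the factor
$e^{a|v|^2}$ is at most $2$ on a large ball, and outside that ball
$ge^{a|v|^2}$ is dominated by the integrable tail $Kw_p$. The
Gaussian moment of $g$ is therefore controlled by the barrier itself,
and it is enough to estimate $Q^+$ with the weight $w_p$.

Several ingredients have precedents. The substitution
$G=ge^{a|v|^2}$ and the separate treatment of grazing collisions are
used in \cite{AGT}. Barriers of the form $Kw_p$, under bounds on
mass, energy and entropy, were used for the non-cutoff equation by
Imbert, Mouhot and Silvestre \cite{IMS}; see also \cite{GHS}. Our
estimate for large velocities is close to Zhu's estimate for hard
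spheres \cite[Lemma~4.1]{Zh}, which also splits the gain term at a
small multiple of $|v|$. The use of entropy to bound $\nu_g$ from
below and to control $Q^+$ is classical \cite{Ar,MV}. The comparison
step adapts the idea of \cite{GPV} of estimating the positive part of
$f$ minus a barrier, and closes it by conservation of energy, as in
uniqueness proofs. Our contribution is the reduction just described,
which removes the moment theory, and the resulting short proof.

Section~\ref{sec:red} reduces Theorem~\ref{thm:barrier} to the
polynomial estimate, and Section~\ref{sec:comp} deduces
Theorem~\ref{thm:main}. The polynomial estimate is proved in
Section~\ref{sec:gain}. Two standard facts are proved in the
Appendices. Beyond these we use only the usual symmetries of the
collision integral.

\smallskip\noindent
{\bf Convention:} All functions are Borel measurable, and constants
may depend on $d$, $\beta$ and $h$. We use repeatedly that
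$|v-z|\le\br v\br z$, so that for $g\ge0$
\begin{equation}\label{eq:nuup}
\nu_g(v)\le\br v^\beta\ir g(z)\br z^\beta dz\le N(g)\,\br v^\beta .
\end{equation}

\section{Reduction to polynomial weights}\label{sec:red}

Theorem~\ref{thm:barrier} follows from a lower bound for the loss
term and an upper bound for the gain term.

\begin{lemma}\label{lem:loss}
Given $m,A>0$, there is $\kappa>0$ such that
$\nu_g(v)\ge\kappa\br v^\beta$ whenever $g\ge0$, $\int g\,dv\ge m$
and $N(g)\le A$.
\end{lemma}

\begin{proof}
For $\lambda>1$, the integral of $g$ over any ball $B_r$ of radius
$r$ is at most $\lambda|B_r|+A/\log\lambda$. Choose $\lambda$, and
then $r$, to make this at most $m/2$. Then $\nu_g\ge r^\beta m/2$.
Since $|v-z|^\beta\ge|v|^\beta-|z|^\beta$, we also have
$\nu_g(v)\ge m|v|^\beta-A$. A convex combination of these two bounds
gives the claim.
\end{proof}

\begin{lemma}\label{lem:gain}
Given $A,\kappa>0$, there exist $p>d+2$ and $K_0>0$ such that, if
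$K\ge K_0$, $0\le G\le Kw_p$ and $N(G)\le A$, then
\[
Q^+(G)(v)\le\kappa\,\br v^\beta K\,w_p(v),\qquad v\in\R^d .
\]
\end{lemma}

The proof of Lemma~\ref{lem:gain} is given in Section~\ref{sec:gain}.

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Take $\kappa$ from Lemma~\ref{lem:loss}. Take $p$ and $K_0$ from
Lemma~\ref{lem:gain}, applied with this $\kappa$ and with $4A+1$ in
place of $A$. Given $K\ge K_0$, we can choose $\rho\ge1$ such that
\[
K\rho^{-p}\le1,\qquad K\int_{|v|>\rho}|v|^{-p}\br v^2\,dv\le1,
\]
because $p>d+2$. Set $a_K=\rho^{-2}\log2$.

Let $a$ and $g$ be as in the theorem, and put $G=ge^{a|v|^2}$, so
that $G\le Kw_p$. For $|v|\le\rho$ we have $G\le2g$ and
$\log^+G\le\br v^2+\log^+g$. For $|v|>\rho$ we have
$G\le K|v|^{-p}\le1$. Hence
\[
N(G)\le4N(g)+1\le4A+1 .
\]
Since $|v'|^2+|v'_*|^2=|v|^2+|v_*|^2\ge|v|^2$, we have
$g'g'_*\le e^{-a|v|^2}G'G'_*$. The two lemmas now give
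\[
Q^+(g)\le e^{-a|v|^2}Q^+(G)\le\kappa\br v^\beta\,W\le\nu_g\,W .
\qedhere
\]
\end{proof}

\section{Comparison with a stationary barrier}\label{sec:comp}

Theorem~\ref{thm:barrier} concerns functions that are already below
$W$. We therefore apply it to the truncation $\min\{f,W\}$.

\begin{proposition}\label{prop:comp}
Let $f$ be a solution that conserves mass and energy, let $W(v)\ge0$
be bounded by a Maxwellian, and put $g=\min\{f,W\}$. If
$f(\cdot,t_0)\le W$ a.\,e., and $Q^+(g)\le\nu_gW$ for
$t_0\le t\le t_1$, then $f(\cdot,t)\le W$ a.\,e.\ for
$t_0\le t\le t_1$.
\end{proposition}

\begin{proof}
Put $D=f-g\ge0$. For a.\,a.\ $v$ the function $g(v,\cdot)$ is
absolutely continuous, and $\partial_tg=Q(f)\,1_{\{f<W\}}$ for
a.\,a.\ $t$. Where $f<W$ we have $g=f$ and $Q^+(f)\ge Q^+(g)$. Where
$f\ge W$ we have $g=W$ and $Q^+(g)\le\nu_gW\le\nu_fg$. In both cases
\[
\partial_tg\ \ge\ Q^+(g)-\nu_fg\ =\ Q(g)-\nu_D\,g .
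\]
Multiply by $\br v^2$ and integrate over $\R^d\times(t_0,t)$. The
bound $g\le W$ makes the terms on the right integrable, and
$\int Q(g)\br v^2dv=0$. Moreover, by conservation of mass and energy,
$\int f(v,t)\br v^2dv=\int g(v,t_0)\br v^2dv$. Using
\eqref{eq:nuup} we obtain
\[
\ir D(v,t)\br v^2dv\le\int_{t_0}^t\!\ir\nu_D\,g\,\br v^2dv\,ds
\le C\int_{t_0}^t\!\ir D(v,s)\br v^2dv\,ds,
\]
with $C=\int W\br v^{2+\beta}dv$. By Gronwall's lemma, $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m_0=\int f_0\,dv>0$. Put
\begin{equation}\label{eq:A0}
A_0=\ir f_0\big(\log f_0+2\br v^2\big)\,dv+\pi^{d/2}.
\end{equation}
By the $H$-theorem (Lemma~\ref{lem:H} in Appendix~B),
$N(f(\cdot,T))\le A_0$ whenever $f$ is bounded by some Maxwellian on
$[0,T]$.

Apply Theorem~\ref{thm:barrier} with $m=m_0/2$ and $A=A_0+1$. Choose
$K\ge K_0$ so large that $e^{-a_0|v|^2/2+c_0}\le Kw_p(v)$, and then
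$a=\min\{a_K,a_0/2\}$. The resulting barrier $W$ satisfies
$f_0\le W$.

Let $T$ be the supremum of the times up to which $f\le W$, and
suppose that $T<\infty$. By continuity in $L^1$, we have $f\le W$ on
$[0,T]$. Thus $g=\min\{f,W\}$ satisfies $\int g\,dv=m_0$ and
$N(g)\le A_0$ at time $T$. Both quantities are continuous in $t$,
because $g$ is continuous in $L^1$ and dominated by $W$. So
$\int g\,dv\ge m$ and $N(g)\le A$ on some interval $[T,T+\tau]$,
$\tau>0$. On this interval Theorem~\ref{thm:barrier} gives
$Q^+(g)\le\nu_gW$, and Proposition~\ref{prop:comp} gives $f\le W$.
This contradicts the definition of $T$. Hence
$f\le W\le Ke^{-a|v|^2}$ for all $t\ge0$.
\end{proof}

\section{A polynomial bound for the gain term}\label{sec:gain}

It remains to prove Lemma~\ref{lem:gain}. We need the relations
\begin{equation}\label{eq:geom}
|v'-v'_*|=|u|,\qquad |v-v'_*|=|u|\cos\tfrac\vt2,\qquad
|v-v'|=|u|\sin\tfrac\vt2,
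\end{equation}
and the following change of variables, proved in Appendix~A: for
fixed $v$ and any $\varphi,k\ge0$,
\begin{align}
\ir\is\varphi(v'_*)\,k(\vt)\,|u|^\beta d\sigma\,dv_*
&=\nu_\varphi(v)\is\frac{k(\vt)\,d\sigma}{\cos^{d+\beta}(\vt/2)},
\label{eq:cos}\\
\ir\is\varphi(v')\,k(\vt)\,|u|^\beta d\sigma\,dv_*
&=\nu_\varphi(v)\is\frac{k(\vt)\,d\sigma}{\sin^{d+\beta}(\vt/2)} .
\label{eq:sin}
\end{align}
In each estimate below we bound one of the factors $G'$, $G'_*$
pointwise and integrate the other by one of these formulas. Note that
$\cos^{-d-\beta}(\vt/2)\le2^d$ for $\vt\le\pi/2$.

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Put $b(\vt)=h(\cos\vt)+h(-\cos\vt)$, so that
$\int_{\vt\le\pi/2}b\,d\sigma=1$. For fixed $v$ and a set $E$ of
pairs $(v_*,\sigma)$, write
\[
I[E]=\iint_E G'G'_*\,|u|^\beta\,b(\vt)\,d\sigma\,dv_* .
\]
The map $\sigma\mapsto-\sigma$ exchanges $v'$ with $v'_*$, and $\vt$
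with $\pi-\vt$. It follows that $Q^+(G)(v)\le I[E]$ whenever $E$
contains at least one of $(v_*,\sigma)$ and $(v_*,-\sigma)$ for every
$(v_*,\sigma)$.

We choose constants $p$, $R$, $\delta$, $\lambda$, $K_0$ in this
order, each depending only on $A$ and $\kappa$.

\smallskip
{\bf Case a)} $|v|\ge R$, where $R\ge1$. Let $p>d+2$ and $r=|v|/p$.
Then $Q^+(G)(v)\le I[E_1]+I[E_2]$, where
\[
E_1=\{|v'_*|\le r\},\qquad
E_2=\{|v'|>r,\ |v'_*|>r,\ \vt\le\pi/2\}.
\]
On $E_1$, the relations \eqref{eq:geom} give
\[
|v'|\ \ge\ |u|-r\ \ge\ \frac{|v|-r}{\cos(\vt/2)}-r
\ \ge\ \Big(1-\frac2p\Big)\frac{|v|}{\cos(\vt/2)} .
\]
Since $(1-2/p)^{-p}\le16$ for $p\ge4$, this implies
$G'\le16K|v|^{-p}\cos^p(\vt/2)$. By \eqref{eq:cos} and
\eqref{eq:nuup},
\[
I[E_1]\le\br v^\beta K|v|^{-p}\cdot
16A\is b(\vt)\cos^{p-d-\beta}(\vt/2)\,d\sigma .
\]
The last integral tends to $0$ as $p\to\infty$, by dominated
convergence. Fix $p$ so that it is at most $\kappa/(32A)$.

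On $E_2$ we have $G'\le Kr^{-p}$. Apply \eqref{eq:cos} and
\eqref{eq:nuup} to $\varphi=G\,1_{\{|z|>r\}}$, and note that
$\int_{|z|>r}G\br z^\beta dz\le A/r$. This gives
\[
I[E_2]\le Kr^{-p}\,2^d\br v^\beta\,\frac Ar
=\br v^\beta K|v|^{-p}\cdot\frac{2^dA\,p^{p+1}}{|v|} .
\]
Fix $R\ge1$ with $2^dA\,p^{p+1}/R\le\kappa/2$. Adding the two bounds
proves the lemma for $|v|\ge R$.

\smallskip
{\bf Case b)} $|v|<R$. Here $w_p(v)\ge R^{-p}$, and we use only that
$G\le K$. For $0<\delta<\pi/2$ and $\lambda>1$, the set
$\{\vt\le\pi/2\}$ is covered by
\[
E_3=\{\vt\le\delta\},\quad
E_4=\{\vt\le\tfrac\pi2,\ G'\le\lambda\},\quad
E_5=\{\delta<\vt\le\tfrac\pi2,\ G'>\lambda\}.
\]
On $E_3$ and $E_4$ we bound $G'$ by $K$ and by $\lambda$
respectively, and use \eqref{eq:cos}. On $E_5$ we bound $G'_*$ by $K$
and use \eqref{eq:sin} with $\varphi=G\,1_{\{G>\lambda\}}$. By the
Cauchy--Schwarz inequality,
\[
\int_{G>\lambda}G\br z^\beta dz
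\le\Big(\int_{G>\lambda}G\,dz\Big)^{1/2}
\Big(\ir G\br z^2dz\Big)^{1/2}\le\frac A{\sqrt{\log\lambda}} .
\]
Together with \eqref{eq:nuup}, these bounds yield
\[
Q^+(G)(v)\le\br v^\beta K\bigg(2^dA\int_{\vt\le\delta}b\,d\sigma
+\frac{2^dA\lambda}K
+\frac A{\sin^{d+\beta}(\delta/2)\sqrt{\log\lambda}}\bigg).
\]
Choose $\delta$ small, then $\lambda$ large, and then $K_0$ large, so
that for $K\ge K_0$ each of the three terms in parentheses is at most
$\kappa R^{-p}/3$. This proves the lemma for $|v|<R$.
\end{proof}

\appendix

\section*{Appendix A: A change of variables}

Formulas \eqref{eq:cos} and \eqref{eq:sin} are familiar from the
cancellation lemma of \cite{ADVW}. We verify them by radial
averaging, a device also used in \cite{ACG}.

Rotating $u$ and $\sigma$ simultaneously preserves $du\,d\sigma$,
$|u|$ and $\vt$, and rotates $v'_*$ about $v$. So both sides of
\eqref{eq:cos} are unchanged when $\varphi$ is rotated about $v$.
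Averaging over rotations, we may assume that
$\varphi(z)=\psi(|v-z|)$. By \eqref{eq:geom} the left side is then
\[
\ir\is\psi\big(|u|\cos\tfrac\vt2\big)\,k(\vt)\,|u|^\beta\,d\sigma\,du .
\]
The inner integral does not depend on the direction of $u$, so we may
measure $\vt$ from a fixed axis. Exchanging the integrals and
substituting $y=u\cos(\vt/2)$ gives \eqref{eq:cos}. The same argument
with $\sin(\vt/2)$ gives \eqref{eq:sin}. These formulas also show
that $Q^+(G)$ is unaffected by changing $G$ on a null set.

\section*{Appendix B: The entropy inequality}

We need Boltzmann's $H$-theorem only for solutions bounded by a
Maxwellian. For these the usual regularization is easy to justify.

\begin{lemma}\label{lem:H}
Let $f$ be a solution that conserves mass and energy, and suppose
that $f\le KM$ on $[0,T]$, where $M=e^{-a|v|^2}$ and $K,a>0$. Then
$N(f(\cdot,T))\le A_0$, with $A_0$ given by \eqref{eq:A0}.
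\end{lemma}

\begin{proof}
For $0<\eps<1/2$ put $F=f+\eps M$. Since $\eps M\le F\le(K+1)M$ and
$M'M'_*=MM_*$, we have
\[
|1+\log F|\le C\,|\log\eps|\,\br v^2,\qquad
|Q(F)-Q(f)|\le C\eps\,\br v^\beta M,
\]
with $C$ independent of $\eps$. All the integrals below converge
absolutely, and the symmetries of the collision integral give
\[
\ir Q(F)(1+\log F)\,dv=-\frac14\iiint(F'F'_*-FF_*)
\log\frac{F'F'_*}{FF_*}\,B\,d\sigma\,dv_*\,dv\le0 .
\]
Hence, by the chain rule in $t$,
\[
\Big[\ir F\log F\,dv\Big]_{t=0}^{t=T}
=\int_0^T\!\ir Q(f)(1+\log F)\,dv\,dt\le CT\eps|\log\eps| .
\]
As $|F\log F|\le C\sqrt M$, we can let $\eps\to0$, and find that
$\int f\log f\,dv\le\int f_0\log f_0\,dv$ at time $T$. Finally,
$f\log(e^{-|v|^2}/f)\le e^{-|v|^2}$ implies
\[
f\log^+f\le f\log f+f|v|^2+e^{-|v|^2}.
\]
Integrating this inequality and using conservation of mass and energy
gives the claim.
\end{proof}

\end{document}
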